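# The Hautus test characterizes stabilizability of one-dimensional hyperbolic systems with arbitrary characteristic speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the linear hyperbolic systems on an interval that can be exponentially stabilized in $L^2$ by finitely many boundary or distributed controls. The speeds are arbitrary $C^1$ functions: they may vanish, change sign, cross or coincide. We prove that stabilizability is always equivalent to the uniform Hautus inequality. Under a non-tangency condition on the speeds, which cannot be dropped, we reduce this inequality to three explicit tests and obtain the exact optimal decay rate.

## 1. Introduction

When can $y_t+\Lambda(x)y_x=M(x)y$ be stabilized by a given set of actuators, and how fast? The best previous answers known to me are the following.

**Nonvanishing speeds.** If all incoming characteristics at one end are controlled, backstepping gives finite-time stabilization [4, 5]. For general actuation, Braun, Auriol and Brivadis [2] use a corona problem to prove that the Fattorini–Hautus eigenvector test is sufficient. They assume distinct nonzero speeds, and that the uncontrolled system with $M=0$ is already exponentially stable. For pure difference equations there are frequency criteria for strong stabilization [6] and for controllability [7].

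**Identically zero speeds.** De Andrade, Vazquez, Karafyllis and Krstic [1] treat constant coefficients and two moving states. They stabilize the system when the zero-speed block $\Psi$ of $M$ is Hurwitz, and prove necessity for a triangular $2\times2$ model. They leave open general systems, networks and couplings with ODEs. Yong [8] gives a sufficient structural condition. Wang and Yang [3] obtain asymptotic stabilization of a $2\times2$ system with $\Psi=0$, and review further sufficient conditions.

**Speeds vanishing on part of the interval.** Sonic points have been analysed in the stability theory of particular waves, such as roll waves [9]. I know of no stabilizability criterion that allows them.

**What is new.** Theorem 1 is a necessary and sufficient condition covering all these situations, with no structural assumption. The necessity of the Hautus inequality is a general fact [10]; the new part is sufficiency. Theorem 2 makes the condition explicit. Even for nonvanishing speeds, it removes the stability assumption of [2]. Corollaries 3 and 4 give the optimal rate and static feedbacks of the form used in [1]. All results concern linear systems in $L^2$; robustness to feedback delays is not addressed.

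## 2. Results

Let $X=L^2(0,1;\mathbb C^n)$. Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ be real and $C^1$ on $[0,1]$, and let $M$ be a continuous matrix function. Put
$$L=\Lambda\partial_x+\tfrac12\Lambda',\qquad N=M+\tfrac12\Lambda',\qquad \mathcal A=N-L,\qquad \mathcal A^\dagger=N^*+L.$$
These operators act on $W=\{y\in X:\Lambda y\in H^1\}$. An index set used as a subscript denotes a subvector or principal submatrix. Throughout, $z=\sigma+i\tau$, and $K,c$ denote positive constants.

Component $j$ is *incoming* at $0$ if $\lambda_j(0)>0$, and at $1$ if $\lambda_j(1)<0$. It is *outgoing* under the opposite strict inequalities. The vectors $\gamma_-y\in\mathbb C^{d_-}$ and $\gamma_+y\in\mathbb C^{d_+}$ list the incoming and outgoing boundary values of $|\lambda_j|^{1/2}y_j$.

The control system is
$$y_t+\Lambda y_x=My+Bh,\qquad v:=(\gamma_-y,h)=Q\gamma_+y+Cy+Du. \tag{1}$$
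Here $u(t)\in\mathbb C^m$ is the control, $h(t)\in\mathbb C^r$, and $p=d_-+r$. The matrices $Q,D$ and the bounded operators $B:\mathbb C^r\to X$ and $C:X\to\mathbb C^p$ are arbitrary.

Pure boundary control is the case $r=0$, $C=0$. Finite networks are included by rescaling every edge to $[0,1]$. Coupled ODEs are included as the mean values of additional, strongly damped, zero-speed components.

Write $\beta\varphi=(\gamma_-\varphi,B^*\varphi)$. The adjoint generator of (1) is
$$A^*=\mathcal A^\dagger+C^*\beta,\qquad \operatorname{dom}A^*=\{\varphi\in W:\gamma_+\varphi=Q^*\beta\varphi\}.$$

**Theorem 1.** *The following are equivalent.*

**(a)** *For every $y_0\in X$ there is $u\in L^2(0,\infty)$ such that $y\in L^2(0,\infty;X)$.*

**(b)** *There is a causal linear time-invariant controller, using only $\gamma_+y$ and finitely many bounded functionals of $y$, for which the closed loop is well posed and, for some $\omega>0$,*
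$$\sup_{t\ge0}e^{\omega t}\|y(t)\|+\|e^{\omega t}u\|_{L^2}\le K\|y_0\|.$$

**(c)** *There is $K$ such that, for all $\operatorname{Re}z\ge0$ and $\varphi\in\operatorname{dom}A^*$,*
$$\|\varphi\|\le K\big(\|(\bar z-A^*)\varphi\|+|D^*\beta\varphi|\big).\tag{2}$$

We then call (1) *stabilizable*. The explicit criterion needs three definitions.

**Trapped spectrum.** Consider sequences $x_k\to x_0$ in $[0,1]$ and real $\xi_k$ with $|\xi_k|\to\infty$, such that $\xi_k\lambda_j(x_k)\to d_j\in\mathbb R\cup\{\infty\}$ for every $j$. Let $F=\{j:d_j\ne\infty\}$. Taking the union over all such sequences, define
$$\Sigma=\bigcup\operatorname{spec}\big(N_F(x_0)-i\operatorname{diag}d_F\big).$$
This set is empty exactly when no speed vanishes anywhere. We use $\sup\emptyset=-\infty$.

**Transmission matrix.** Group the components into *classes* $J$ with identical speed functions $\lambda_J$. If $\lambda_J$ has no zero, its characteristic $x(t)$ crosses the interval in time $T_J=\int_0^1dx/|\lambda_J|$. Let $\Phi_J$ be the fundamental matrix of $\dot b=N_J(x(t))b$ at time $T_J$.

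The $d_+\times d_-$ matrix $E(z)$ maps the incoming traces of each such class to its outgoing traces by $e^{-zT_J}\Phi_J$. Its other entries are zero. Let $\mathcal E_\alpha$ be the closure of $\{E(z):\operatorname{Re}z\ge\alpha\}$, a compact set. Let $Q_-,D_-$ be the first $d_-$ rows of $Q,D$.

**Tameness.** The system is *tame* if, whenever $M_{jl}\not\equiv0$ and $\lambda_j\not\equiv\lambda_l$, the set $\{\lambda_j=\lambda_l\neq0\}$ has measure zero and, for some $c>0$,
$$|\lambda_j-\lambda_l|\ge c(|\lambda_j|+|\lambda_l|)\quad\text{wherever }|\lambda_j|+|\lambda_l|\le c.\tag{3}$$
This places no restriction on the zero set of an individual speed. It allows identical speeds, identically zero speeds and transversal crossings.

**Theorem 2.** *A tame system is stabilizable if and only if all three of the following hold.*

1. $\sup\operatorname{Re}\Sigma<0$.
2. *If $A^*\varphi=\bar z\varphi$, $D^*\beta\varphi=0$ and $\operatorname{Re}z\ge0$, then $\varphi=0$.*
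3. $\operatorname{rank}[\,I-Q_-E,\ D_-\,]=d_-$ *for every $E\in\mathcal E_0$.*

*Conditions 1 and 2 are necessary even without tameness.*

**Corollary 3 (optimal rate).** *Let $s_1=\sup\operatorname{Re}\Sigma$. Let $s_2$ be the supremum of the real parts of the eigenvalues of $A^*$ that have an eigenvector in $\ker D^*\beta$. Let $s_3$ be the supremum of those $\alpha$ for which the rank condition fails somewhere on $\mathcal E_\alpha$. For a tame stabilizable system, the supremum of the rates $\omega$ in (b) is*
$$-\max(s_1,s_2,s_3).$$
*For any system, tame or not, if one speed vanishes at one point, then the attainable rates are bounded and null controllability fails in every time.*

**Corollary 4 (static feedback).** *Suppose a tame system satisfies conditions 1 and 2. Suppose a matrix $F_0$ makes $I-(Q_-+D_-F_0)E$ invertible for all $E\in\mathcal E_0$. Then there is a bounded $F_1:X\to\mathbb C^m$ such that $u=F_0\gamma_+y+F_1y$ is exponentially stabilizing.*

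## 3. Preliminaries

### Results used without proof

* **Gearhart–Prüss [11].** A Hilbert space semigroup is exponentially stable if the resolvent of its generator exists and is bounded on $\operatorname{Re}z\ge0$.
* **Matrix corona theorem (Carleson, Fuhrmann [12]).** A bounded analytic matrix function $H$ on a half-plane with $|H(z)^*a|\ge c|a|$ for all $z,a$ has a bounded analytic right inverse.
* **Fredholm theory [13].** An operator that is bounded below up to a compact term has closed range and finite-dimensional kernel. Suppose an analytic family has these two properties on a connected set and is invertible at one point of it. Then it is Fredholm of index zero on a connected open neighbourhood of that set, and invertible there except at isolated points. For a family $z-T$, these points have Riesz projections of finite rank.
* **Square function $T1$ theorem [14].** Let $\mathsf k$ be a Schwartz function of mean zero, and $\mathsf k_t=t^{-1}\mathsf k(\cdot/t)$. Let $\Theta_t$ have kernels satisfying
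$$|\theta_t(s,s')|+t|\partial_{s'}\theta_t(s,s')|\le a\,t^{-1}(1+|s-s'|/t)^{-2}.$$
Suppose $\Theta_t1=\mathsf k_t*b$ with $\|b\|_\infty\le a$, so that $|\Theta_t1|^2ds\,dt/t$ is a Carleson measure. Then $\int_0^\infty\|\Theta_tf\|^2dt/t\le K_{\mathsf k}a^2\|f\|^2$ on $L^2(\mathbb R)$.

### The space $W$

Suppose $\lambda_j(x_0)=0$. Cutting off $y_j$ in a $\delta$-neighbourhood of $x_0$ changes $y$ by $o(1)$ in $W$, because $\lambda_j$ times the derivative of the cutoff is bounded and has shrinking support. Together with Friedrichs' mollification lemma, this shows that $C^1$ functions are dense in $W$. Hence Green's formula holds:
$$\langle(z-\mathcal A)y,\varphi\rangle-\langle y,(\bar z-\mathcal A^\dagger)\varphi\rangle=\langle\gamma_+y,\gamma_+\varphi\rangle-\langle\gamma_-y,\gamma_-\varphi\rangle.\tag{4}$$

Put $\|y\|_\tau=\|y\|+\|(i\tau+L)y\|$. Since $(\lambda_j|y_j|^2)'=2\operatorname{Re}\big(\bar y_j((i\tau+L)y)_j\big)$, we have, uniformly in $\tau$,
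$$\sup_x|\lambda_j||y_j|^2\le K\|y\|\,\|y\|_\tau .\tag{5}$$
Testing $(i\tau_k+L)y_k$ against $C_c^1(0,1)$ gives
$$|\tau_k|\to\infty,\quad \sup_k\|y_k\|_{\tau_k}<\infty\quad\Longrightarrow\quad y_k\rightharpoonup0\text{ in }X.\tag{6}$$

Any vector $g$ of incoming and outgoing traces has a linear lifting $\ell_\tau g\in W$ with $\|\ell_\tau g\|_\tau\le K|g|$. To construct it, cut off $\exp(-i\tau\int dx/\lambda_j)$ near the relevant endpoint. Narrow cutoffs make the norm of $\ell_\tau$ as a map into $X$ as small as we wish, uniformly in $\tau$.

Let $\mathcal A_1$ be a bounded perturbation of $\mathcal A$ that is exponentially stable on the domain $\ker\gamma_-$. By lifting, for $0\le\sigma\le\kappa$ the problem $(z-\mathcal A_1)y=f$, $\gamma_-y=g$ has a unique solution, and
$$\|y\|_\tau\le K_\kappa(\|f\|+|g|).\tag{7}$$
The same holds for the adjoint problem with $\gamma_+\varphi$ prescribed.

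### Well-posedness

The equation $y_t+Ly=f$ with prescribed inflow is solved along characteristics. It satisfies
$$\tfrac{d}{dt}\|y\|^2=|\gamma_-y|^2-|\gamma_+y|^2+2\operatorname{Re}\langle f,y\rangle .$$
By bounded perturbation, the *open system*, in which $v\in L^2_{\rm loc}$ is prescribed, has a unique solution $y\in C([0,\infty);X)$ with $\gamma_+y\in L^2_{\rm loc}$.

Characteristics need a positive time to cross the interval. Thus, for $y_0=0$, the map $v\mapsto Q\gamma_+y+Cy$ has norm $O(T^{1/2})$ on $L^2(0,T)$ as $T\to0$. So (1) is well posed. Its solutions satisfy
$$\tfrac d{dt}\langle y,\varphi\rangle=\langle y,A^*\varphi\rangle+\langle u,D^*\beta\varphi\rangle,\qquad\varphi\in\operatorname{dom}A^*.\tag{8}$$
The equation $\varphi_t=A^*\varphi$ is again of the form (1), so $A^*$ generates a semigroup. By (8) it is the adjoint semigroup.

## 4. Decoupling at high frequency

For nonvanishing speeds, high-frequency decoupling is classical [15]. We need a version that remains valid at zeros of the speeds.

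Call a bounded matrix function $R$ *negligible* if
$$|\langle Ry,\varphi\rangle|\le o(1)\,\|y\|_\tau\|\varphi\|_\tau\qquad(|\tau|\to\infty),$$
uniformly in $y,\varphi\in W$. Fix a Lipschitz function $\vartheta$ with values in $[0,1]$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. For $0<\delta\le1$ put
$$\rho_\delta(a,b)=\vartheta\Big(\frac{|a-b|}{\delta(|a|+|b|)}\Big),\qquad\rho_\delta(0,0)=1.$$
Note that $\rho_\delta(a,b)=1$ whenever $ab\le0$.

**Lemma 5.** *Let $q$ be continuous. A matrix whose only nonzero entry is in position $(j,l)$ is negligible if that entry is $q\mathbf 1_{\{\lambda_j=\lambda_l=0\}}$ or $q\rho_\delta(\lambda_j,\lambda_l)$. If (3) holds and $\{\lambda_j=\lambda_l\ne0\}$ is null, the entry $q$ itself is negligible.*

*Proof.* By approximation, we may take $q$, $f=y_l$ and $g=\varphi_j$ to be $C^1$. Write $\lambda=\lambda_l$, $\mu=\lambda_j$, and
$$f_1=i\tau f+\lambda f',\qquad g_1=i\tau g+\mu g'.$$
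Then $\|f_1\|\le K\|y\|_\tau$ and $\|g_1\|\le K\|\varphi\|_\tau$.

On $\{\lambda=\mu=0\}$ we have $f=f_1/(i\tau)$, which proves the first claim. Elsewhere, multiply the identity
$$i\tau(\lambda-\mu)f\bar g=\lambda\mu(f\bar g)'-\mu f_1\bar g-\lambda f\bar g_1$$
by $q\rho_\delta(\lambda,\mu)/(\lambda-\mu)$. The coefficients of the last two terms are bounded.

The function $\rho_\delta(a,b)\,ab/(a-b)$, extended by zero, is positively homogeneous of degree one and Lipschitz on $\mathbb R^2$. So the coefficient of $(f\bar g)'$ extends by zero to a Lipschitz function on $[0,1]$, and we may integrate by parts. A boundary term occurs only where $\lambda\mu\neq0$, and (5) bounds it. Therefore
$$\Big|\int q\rho_\delta(\lambda,\mu) f\bar g\,\Big|\le K_{q,\delta}|\tau|^{-1}\|y\|_\tau\|\varphi\|_\tau .$$

For the last claim, consider the set where $\rho_\delta(\lambda,\mu)\ne1$. For small $\delta$, (3) gives $|\lambda|,|\mu|\ge c/4$ on this set, and its measure tends to zero with $\delta$. By (5), the contribution of $q(1-\rho_\delta)$ is therefore small, uniformly in $\tau$. ∎

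## 5. Proof of Theorem 1

Clearly (b) implies (a).

### Step 1: (a) implies (c)

The solution triples $(y_0,u,y)$ form a closed subspace of $X\times L^2\times L^2$. By the open mapping theorem we can choose $u$ with $\|u\|_{L^2}+\|y\|_{L^2}\le K\|y_0\|$.

At some time in $[1,1+4K^2]$ we then have $\|y\|\le\|y_0\|/2$. Restart at that time and iterate. This gives a solution with $\|u\|_{L^1}+\|y\|_{L^1}\le K'\|y_0\|$. Take $y_0=\varphi$, multiply (8) by $e^{-zt}$ and integrate. The result is (2).

It remains to prove (b). **From now on we assume (2) only on each strip $0\le\sigma\le\kappa$, with a constant depending on $\kappa$.**

### Step 2: removing the boundary condition

For $\varphi\in W$ put
$$\mathcal R_z(\varphi)=\|(\bar z-\mathcal A^\dagger-C^*\beta)\varphi\|+|\gamma_+\varphi-Q^*\beta\varphi|+|D^*\beta\varphi|.$$
On a strip, $\|\varphi\|_\tau\le K(\|\varphi\|+\mathcal R_z(\varphi)+|\beta\varphi|)$. Absorbing the last term by (5) gives
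$$\|\varphi\|_\tau\le K(\|\varphi\|+\mathcal R_z(\varphi)).\tag{9}$$
This inequality does not use (2).

Let $\ell_\tau g$ have outgoing traces $g$ and zero incoming traces. For narrow cutoffs, the equation
$$g-Q^*(0,B^*\ell_\tau g)=\gamma_+\varphi-Q^*\beta\varphi$$
has a solution with $|g|\le2\mathcal R_z(\varphi)$. Then $\varphi-\ell_\tau g\in\operatorname{dom}A^*$. Applying (2) to this function, and then (9), we obtain
$$\|\varphi\|_\tau\le K_\kappa\mathcal R_z(\varphi)\qquad(\varphi\in W,\ 0\le\sigma\le\kappa).\tag{10}$$

### Step 3: the open system has only finitely many unstable modes

This is the main step. Let $A_0$ be $\mathcal A$ with domain $\ker\gamma_-$. Its adjoint is $\mathcal A^\dagger$ with domain $\ker\gamma_+$.

**Proposition 6.** *If (10) holds, there is a bounded finite-rank operator $\Pi$ such that $A_0-\Pi$ is exponentially stable.*

The idea is that high-frequency waves cannot reverse direction, so the limiting resolvent is triangular with respect to a continuous chain of projections. As in Ringrose's theory of Volterra operators [16], this excludes isolated eigenvalues of finite multiplicity. The Hautus inequality excludes all other unstable spectrum.

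*Proof.* Put $N^\flat_{jl}=N_{jl}(1-\rho_1(\lambda_j,\lambda_l))$, and let $A_\flat=N^\flat-L$ with domain $\ker\gamma_-$. Fix $\kappa>1+\|N\|_\infty+\|N^\flat\|_\infty$. For all $\sigma\ge0$,
$$\|\varphi\|\le K\big(\|(\bar z-A_0^*)\varphi\|+|\beta\varphi|\big),\qquad\varphi\in\ker\gamma_+ .\tag{11}$$
This follows from (10) if $\sigma\le\kappa$, and from the energy estimate otherwise.

Since $\beta$ has finite rank, Fredholm theory applies. Thus $\bar z-A_0^*$ is Fredholm of index zero for $\sigma\ge0$, and the spectrum in this half-plane consists of isolated eigenvalues of finite algebraic multiplicity.

We claim that $\bar z-A_0^*$ is uniformly bounded below for $\sigma\ge0$ and large $|\tau|$. Otherwise there are unit vectors $\varphi_k$, a number $\sigma\in[0,\kappa]$, and $|\tau_k|\to\infty$ with
$$(\sigma-i\tau_k-A_0^*)\varphi_k\to0.\tag{12}$$

*The limiting resolvent.* Fix a free ultrafilter on $\mathbb N$, and take limits along it. Let $\mathcal X$ be the Hilbert space of bounded sequences in $X$, modulo those with $\lim\|f_k\|=0$. The operators
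$$T_k=(\kappa-i\tau_k-A_0^*)^{-1}$$
define a bounded operator $T$ on $\mathcal X$. Put $\mathcal F(\zeta)=I-(\kappa-\zeta)T$. By (11), for $\operatorname{Re}\zeta\ge0$,
$$\|Tf\|\le K\big(\|\mathcal F(\zeta)f\|+|\lim\beta T_kf_k|\big).$$
By (5), the map $f\mapsto\lim\beta T_kf_k$ is bounded, and it has finite rank. Also $f=\mathcal F(\zeta)f+(\kappa-\zeta)Tf$. So $\mathcal F(\zeta)$ is bounded below up to a compact term.

Since $\mathcal F(\kappa)=I$, the family is invertible, except at isolated points, on a connected neighbourhood of $\operatorname{Re}\zeta\ge0$. By (12), $\sigma\neq\kappa$ and $\mathcal F(\sigma)$ annihilates $(\varphi_k)$. Thus $1/(\kappa-\sigma)$ is an isolated eigenvalue of $T$. Its Riesz projection has finite nonzero rank; write it as
$$\Gamma=\sum_{\nu}\langle\,\cdot\,,g^\nu\rangle f^\nu .$$

*Triangularity.* Define $T_k^\flat$ like $T_k$, using $A_\flat$. The resolvent identity gives
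$$\langle(T_k-T_k^\flat)f,g\rangle=\langle T_k^\flat f,(N-N^\flat)T_k^*g\rangle .$$
Both $T_k^\flat$ and $T_k^*$ are uniformly bounded from $X$ to $(W,\|\cdot\|_{\tau_k})$. Lemma 5 therefore gives $\|T_k-T_k^\flat\|\to0$.

For $a\in[0,1]$, let $P_a$ multiply component $j$ by the indicator of
$$\{x:\lambda_j(x)\ge0,\ x>1-a\}\cup\{x:\lambda_j(x)<0,\ x<a\}.$$
These orthogonal projections are strongly continuous in $a$, with $P_0=0$ and $P_1=I$.

The displayed set is forward invariant under the $j$-th characteristic flow, up to exit from the interval. Moreover $N^\flat$ commutes with $P_a$, because it couples only components whose speeds have the same strict sign. So $e^{tA_\flat}$ preserves $\operatorname{ran}P_a$. Taking adjoints of the resolvents gives $P_aT_k^\flat=P_aT_k^\flat P_a$.

Consequently, for **every** sequence $(a_k)$, the projection $P=(P_{a_k})$ on $\mathcal X$ satisfies $PT=PTP$. The identity $P\mathcal F(\zeta)^{-1}(I-P)=0$ holds near $\zeta=\kappa$ by the Neumann series, and extends by analytic continuation. Integrating around $\sigma$ gives $P\Gamma=P\Gamma P$. Hence $(P\Gamma)^2=P\Gamma$, and $\operatorname{tr}(P\Gamma)$ is an integer.

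*The contradiction.* The function
$$h_k(a)=\operatorname{Re}\sum_\nu\langle P_af_k^\nu,g_k^\nu\rangle$$
is continuous, with $h_k(0)=0$ and $\lim h_k(1)=\operatorname{rank}\Gamma\ge1$. For all $k$ in a set belonging to the ultrafilter, choose $a_k$ with $h_k(a_k)=\frac12$. Then $\operatorname{Re}\operatorname{tr}(P\Gamma)=\frac12$, which is impossible. The claim follows.

Thus $A_0$ has finitely many eigenvalues in $\sigma\ge0$, and its resolvent is bounded there for large $|z|$. Let $\Pi$ be $\kappa$ times the Riesz projection of these eigenvalues. Then $A_0-\Pi$ has bounded resolvent on $\sigma\ge0$, and the Gearhart–Prüss theorem applies. ∎

### Step 4: the controller

Factor $\Pi=B_1C_1$ through a finite-dimensional space. Put $\mathcal A_s=\mathcal A-\Pi$, and write $\mathcal Ay=\mathcal A_sy+B_1h_1$ with $h_1=C_1y$. Append $h_1$ to $h$, $B_1$ to $B$, $C_1$ to $C$, and zero rows to $Q$ and $D$.

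Keeping the same letters, (1) becomes
$$y_t=\mathcal A_sy+Bh,\qquad w:=Q\gamma_+y+Cy,\qquad v=w+Du.$$
The quantity $\mathcal R_z$, written with $\mathcal A_s^\dagger$ and the enlarged operators, is unchanged.

The open system $v\mapsto w$ is now exponentially stable. Summing its estimates over unit time intervals gives, for all small $\omega>0$,
$$\sup_te^{\omega t}\|y(t)\|+\|e^{\omega t}w\|_{L^2}\le K\big(\|y_0\|+\|e^{\omega t}v\|_{L^2}\big).\tag{13}$$
In Laplace transforms, $\hat w=\hat w_0+G\hat v$, where $w_0$ is the output for $v=0$. The $p\times p$ matrix $G$ is bounded and analytic on a half-plane $\sigma>-\omega_0$ with $\omega_0>0$. Explicitly, for $v=(g,h)$,
$$G(z)v=Q\gamma_+y+Cy,\quad\text{where }(z-\mathcal A_s)y=Bh,\ \gamma_-y=g.$$

We have $G(z)=O(\sigma^{-1/2})$ as $\sigma\to\infty$, uniformly in $\tau$. Indeed, the energy identity gives $\|y\|\le K\sigma^{-1/2}|v|$. Split $y$ into the pure transport of $g$ and a part with zero inflow. The first has exponentially small outflow. The second has outflow $O(\sigma^{-1/2})|v|$, again by the energy identity.

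We next verify the corona condition. Given $a\in\mathbb C^p$ and $\sigma\ge0$, solve
$$(\bar z-\mathcal A_s^\dagger)\varphi=C^*a,\qquad\gamma_+\varphi=Q^*a .$$
Green's formula gives $\beta\varphi=G(z)^*a$. With $e=(I-G(z))^*a$, it follows that
$$\mathcal R_z(\varphi)=\|C^*e\|+|Q^*e|+|D^*(a-e)|.$$
Since $a=e+\beta\varphi$, estimates (5) and (10) give
$$|a|\le K\big(|(I-G(z))^*a|+|D^*a|\big)$$
on every strip. This also holds for large $\sigma$, where $G$ is small. By Cauchy's estimate for $G'$, it extends to $\sigma>-\omega$ for some small $\omega>0$.

The corona theorem gives bounded analytic $U,V$ on that half-plane with
$$(I-G)V-DU=I.$$
Define the controller by
$$\hat u=(I+UGD)^{-1}U(I-G)\,\hat w .\tag{14}$$
Its transfer function is bounded and analytic for large $\sigma$, so it is causal. Since $G\to0$ as $\sigma\to\infty$, the closed loop has a unique solution.

Equation (14) says that $\hat u=U(\hat w-G\hat v)=U\hat w_0$. Then $(I-G)\hat v=(I+DU)\hat w_0$, so $\hat v=V\hat w_0$. By the Paley–Wiener theorem and (13), $e^{\omega t}u$ and $e^{\omega t}v$ are bounded in $L^2$ by $K\|y_0\|$. A second use of (13) gives (b). ∎

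## 6. The trapped spectrum

This section does not use tameness.

**Lemma 7.** *Let $S$ be a matrix, and let $\mu$ be a bounded Lipschitz real diagonal matrix function on $\mathbb R$. Suppose $|(S-i\xi\mu(s))a|\ge c|a|$ for all real $s,\xi$ and all vectors $a$. There are $\varepsilon,K>0$, depending only on $c$ and $S$, such that $\|\mu'\|_\infty\le\varepsilon$ implies*
$$\|f\|\le K\|Sf-\mu f'\|\qquad(f\in C_c^1(\mathbb R)).$$

*Proof.* Let $0<\delta\le\frac12$. Choose $\zeta\in C_c^\infty(1-\delta,1+\delta)$ with $\int|\zeta(\eta)|^2d\eta/\eta=1$. For $\xi\neq0$, let $\Delta_\xi$ and $\widetilde\Delta_\xi$ be the Fourier multipliers with symbols $\zeta(\eta/\xi)$ and $(\xi/\eta)\zeta(\eta/\xi)$. Put
$$[\![f_\xi]\!]^2=\int_{\mathbb R}\|f_\xi\|^2\,\frac{d\xi}{|\xi|}.$$
By Plancherel, $[\![\Delta_\xi f]\!]=\|f\|$ and $[\![(\Delta_\xi-\widetilde\Delta_\xi)f]\!]\le2\delta\|f\|$.

Let $g=Sf-\mu f'$. Since $i\xi\Delta_\xi f=\widetilde\Delta_\xi f'$,
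$$(S-i\xi\mu)\Delta_\xi f=\Delta_\xi g+(\Delta_\xi-\widetilde\Delta_\xi)(\mu f')+[\widetilde\Delta_\xi,\mu]f'.$$
For each sign of $\xi$, the operator $\widetilde\Delta_\xi$ is convolution with some $\mathsf k_t$ as in Section 3, where $t=1/|\xi|$. Integration by parts gives, componentwise,
$$[\widetilde\Delta_\xi,\mu]f'=\Theta_tf-\mathsf k_t*(\mu'f),\qquad \theta_t(s,s')=(\mathsf k_t)'(s-s')\big(\mu(s')-\mu(s)\big).$$
Here $\Theta_t1=\mathsf k_t*\mu'$, and the kernel bounds of the $T1$ theorem hold with $a=K_\delta\|\mu'\|_\infty$. That theorem and Plancherel give
$$c\|f\|\le\|g\|+2\delta\big(\|g\|+|S|\|f\|\big)+K_\delta\|\mu'\|_\infty\|f\|.$$
Choose $\delta$ small, and then $\varepsilon$. ∎

**Proposition 8.** *Call $(\varphi_k)\subset W$ singular at $z$ if $\|\varphi_k\|=1$, $\varphi_k\rightharpoonup0$ and $(\bar z-\mathcal A^\dagger)\varphi_k\to0$. A singular sequence exists if and only if $z\in\Sigma$. In that case it can be chosen in $C_c^1(0,1)$.*

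*Proof.* For a point $x_0$, put $Z=\{j:\lambda_j(x_0)=0\}$ and $S=(z-N_Z(x_0))^*$. On either side of $x_0$, use the unitary substitution
$$x=x_0\pm e^s,\qquad f(s)=e^{s/2}\psi(x).$$
On the components in $Z$, it turns $L$ into
$$\mu\partial_s+\tfrac12\mu',\qquad \mu(s)=\frac{\Lambda_Z(x)}{x-x_0}.\tag{15}$$
The function $\mu$ is bounded, and $\mu'(s)=\Lambda_Z'(x)-\mu(s)\to0$ as $s\to-\infty$.

**Suppose $z\notin\Sigma$.** We first show that, for $x$ near $x_0$ and all real $\xi$,
$$|(S-i\xi\Lambda_Z(x))a|\ge c|a|.\tag{16}$$
Otherwise there are $x_k\to x_0$, numbers $\xi_k$, and unit vectors $a_k\to a$ with $(S-i\xi_k\Lambda_Z(x_k))a_k\to0$.

If $\xi_k$ is bounded, then $Sa=0$. This gives $z\in\Sigma$, using the constant sequence $x_0$ in the definition. Otherwise pass to a subsequence with $|\xi_k|\to\infty$ along which the limits $d_j$ exist. Since $\xi_k\Lambda_Z(x_k)a_k$ is bounded, $a$ is supported in $F\subset Z$, and $(S_F-i\operatorname{diag}d_F)a_F=0$. Again $z\in\Sigma$. This proves (16).

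Apply Lemma 7 to (15), with $\mu$ extended as a constant to the right of a sufficiently negative value of $s$. The small terms $\mu'/2$ and $N_Z(x)-N_Z(x_0)$ can be absorbed. By the cutoff argument of Section 3, we obtain
$$\|\psi\|\le K\|(\bar z-N_Z^*-L)\psi\|\tag{17}$$
for all $\psi\in W$ with components in $Z$ and support close enough to $x_0$.

Suppose $(\varphi_k)$ is singular. Then $\Lambda\varphi_k$ is bounded in $H^1$, so it tends to zero in $X$. Let $\chi$ be a smooth cutoff supported close to $x_0$. The components of $\chi\varphi_k$ outside $Z$ tend to zero, and so does $[L,\chi]\varphi_k=\chi'\Lambda\varphi_k$. By (17), $\chi\varphi_k\to0$. A finite partition of unity gives $\varphi_k\to0$, a contradiction.

**Suppose $z\in\Sigma$,** with associated $x_k,\xi_k,d,F$. After a small perturbation and passage to a subsequence, all $x_k$ lie strictly on one side of $x_0$.

Choose a unit vector $a\in\mathbb C^Z$, supported in $F$, with $(Sa)_j=id_ja_j$ for $j\in F$. Define $a_k$ to equal $a$ on $F$ and $(Sa)_j/(i\xi_k\lambda_j(x_k))$ for $j\in Z\setminus F$. With $s_k=\log|x_k-x_0|$ and $\eta_k=\xi_k(x_k-x_0)$, we have
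$$a_k\to a,\qquad (S-i\eta_k\mu(s_k))a_k\to0,\qquad|\mu(s_k)a_k|\le\frac K{1+|\eta_k|}.$$

Let $\varepsilon_k=\sup_{s\le s_k/2}|\mu'(s)|$, which tends to zero. Choose $R_k\to\infty$ with $R_k\le|s_k|/2$ and $R_k\varepsilon_k\to0$. Put $\delta_k=R_k/(1+|\eta_k|)$. For $\chi\in C_c^\infty(-1,1)$ of unit $L^2$ norm, set
$$f_k(s)=\delta_k^{-1/2}\chi\Big(\frac{s-s_k}{\delta_k}\Big)e^{i\eta_ks}a_k .$$
On its support, $|\mu(s)-\mu(s_k)|\le\varepsilon_k\delta_k$. Hence
$$\|(S-\mu\partial_s-\tfrac12\mu')f_k\|\le o(1)+K(R_k\varepsilon_k+R_k^{-1}+\varepsilon_k)\to0.$$

Let $\psi_k(x)$ be the corresponding function, extended by zero in the other components. Its norm tends to one and its support shrinks to $x_0$. So it tends to zero weakly in $X$ and strongly in $L^1$.

Let $\varphi_k$ equal $\psi_k$ on the components in $Z$, and put
$$\varphi_{k,j}(x)=-\chi_0(x)\int_{x_0}^x\frac{(N^*\psi_k)_j}{\lambda_j}\qquad(j\notin Z).$$
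Here $\chi_0$ is a fixed narrow cutoff equal to one near $x_0$. These added components tend to zero uniformly, vanish near $x_0$, and cancel the remaining rows of the equation up to $o(1)$. After normalization, $(\varphi_k)\subset C_c^1(0,1)$ is singular. ∎

## 7. Proof of Theorem 2 and the corollaries

Define $N^\circ$ to be block diagonal with respect to the classes $J$. Its $J$-block is $N_J(x)$ where $\lambda_J(x)\ne0$, and $-I$ where $\lambda_J(x)=0$. Put $\mathcal A^\circ=N^\circ-L$. For a tame system, Lemma 5 shows that $N-N^\circ$ is negligible.

**Lemma 9.** *For a tame system satisfying condition 1, $\mathcal A^\circ$ with zero inflow is exponentially stable.*

*Proof.* Fix a class $J$, write $\lambda=\lambda_J$, and let $Y=\{\lambda=0\}\cap\overline{\{\lambda\ne0\}}$. We first show that $N_J(x_0)$ is Hurwitz for $x_0\in Y$.

Choose $x_k\to x_0$ with $\lambda(x_k)\ne0$ and $\lambda_l(x_k)/\lambda(x_k)\to q_l\in\mathbb R\cup\{\infty\}$ for every $l$. Put $F=\{l:q_l\neq\infty\}$ and $J'=\{l:q_l=1\}$. For $\eta\neq0$, take $\xi_k=\eta/\lambda(x_k)$ in the definition of $\Sigma$. It follows that all roots $\zeta$ of
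$$\det\big(\zeta-N_F(x_0)+i\eta\operatorname{diag}(q_l-1)_{l\in F}\big)$$
have real part at most $\sup\operatorname{Re}\Sigma<0$.

Divide this polynomial by $\prod_{l\in F\setminus J'}i\eta(q_l-1)$ and let $\eta\to\infty$. It converges locally uniformly to $\det(\zeta-N_{J'}(x_0))$. By Hurwitz's theorem, $N_{J'}(x_0)$ is Hurwitz. By (3), there is no coupling between $J$ and $J'\setminus J$. So $N_J(x_0)$ is Hurwitz too.

Patching Lyapunov matrices by a partition of unity gives a $C^1$ positive definite $H$ on $[0,1]$ with $HN_J+N_J^*H\le-cH$ near $Y$. On the rest of $\{\lambda\ne0\}$, $|\lambda|$ is bounded below. Therefore
$$\lambda H'+HN_J+N_J^*H\le(-c+K|\lambda|)H\quad\text{on }\{\lambda\neq0\}.$$

Along a moving characteristic, $b=|\lambda|^{1/2}y_J$ solves $\dot b=N_Jb$. Characteristics are monotone, so $\int|\lambda(x(t))|\,dt\le1$. Hence $|b(t)|\le Ke^{-ct/2}|b(0)|$. The flow preserves $dx/|\lambda|$, so this gives exponential decay in $L^2$. On $\{\lambda=0\}$ the solution decays like $e^{-t}$. ∎

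**Lemma 10.** *Assume tameness and condition 1. Let $0\le\sigma_k\le\kappa$ and $|\tau_k|\to\infty$. Suppose $\|\varphi_k\|_{\tau_k}$ is bounded and $\{(\bar z_k-\mathcal A^\dagger)\varphi_k\}$ is precompact in $X$. Then*
$$\gamma_-\varphi_k=E(z_k)^*\gamma_+\varphi_k+o(1),\qquad\|\varphi_k\|\le K|\gamma_+\varphi_k|+o(1).$$

*Proof.* For a bounded sequence $f_k$ and a fixed $g$, solve $(z_k-\mathcal A^\circ)y_k=f_k$ with $\gamma_-y_k=g$. By Lemma 9, (7) and (6), $\|y_k\|_{\tau_k}$ is bounded and $y_k\rightharpoonup0$. Formula (4) gives
$$\langle f_k,\varphi_k\rangle+\langle g,\gamma_-\varphi_k\rangle-\langle\gamma_+y_k,\gamma_+\varphi_k\rangle
=\langle y_k,(\bar z_k-\mathcal A^\dagger)\varphi_k\rangle+\langle(N-N^\circ)y_k,\varphi_k\rangle.$$
The first term on the right tends to zero by precompactness, and the second by negligibility.

Take $f_k=0$. In the block diagonal system, inflow reaches the outflow only along characteristics that cross the whole interval. So $\gamma_+y_k=E(z_k)g$, which proves the first assertion. For the second, take $g=0$ and $f_k=\varphi_k$, and use $|\gamma_+y_k|\le K\|\varphi_k\|$. ∎

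### Sufficiency in Theorem 2

By Steps 2–4 of Section 5, it is enough to prove (2) on each strip. If this fails, there are unit vectors $\varphi_k\in\operatorname{dom}A^*$ and points $z_k$ in a strip with $\mathcal R_{z_k}(\varphi_k)\to0$. By (9), $\|\varphi_k\|_{\tau_k}$ is bounded. Passing to a subsequence, there are two cases.

*Case $z_k\to z$.* Any weak limit of $\varphi_k$ in $W$ is zero by condition 2. Thus $\beta\varphi_k\to0$, and $(\varphi_k)$ is singular at $z$. Proposition 8 gives $z\in\Sigma$, contradicting condition 1.

*Case $|\tau_k|\to\infty$.* By (6), $B^*\varphi_k\to0$. With $a_k=\gamma_-\varphi_k$, we obtain
$$\gamma_+\varphi_k=Q_-^*a_k+o(1),\qquad D_-^*a_k\to0 .$$
Lemma 10 applies because $C^*$ has finite rank. It gives $(I-Q_-E(z_k))^*a_k\to0$. Condition 3 and the compactness of $\mathcal E_0$ force $a_k\to0$. Then $\gamma_+\varphi_k\to0$, and Lemma 10 gives $\varphi_k\to0$, a contradiction.

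### Necessity in Theorem 2

A stabilizable system satisfies (2) and (10). Condition 2 is immediate.

By perturbation, (10) also holds for $-\varepsilon\le\sigma\le0$, for some $\varepsilon>0$. If $z\in\Sigma$, the compactly supported singular sequence of Proposition 8 satisfies $\mathcal R_z(\varphi_k)\to0$. Hence $\operatorname{Re}z<-\varepsilon$, which is condition 1. Tameness has not been used so far.

Suppose condition 3 fails. Then $(I-Q_-E)^*a=0$ and $D_-^*a=0$ for some unit vector $a$ and some $E=\lim E(z_k)$ with $\sigma_k\ge0$. Since $E\ne0$, the $\sigma_k$ are bounded. By Dirichlet's approximation theorem, there are arbitrarily large $t$ with all $e^{-itT_J}$ arbitrarily close to one. We may therefore assume $|\tau_k|\to\infty$.

With $\Pi$ from Proposition 6, solve
$$(\bar z_k-\mathcal A^\dagger+\Pi^*)\varphi_k=C^*(a,0),\qquad\gamma_+\varphi_k=Q_-^*a .$$
By (7) and (6), $\|\varphi_k\|_{\tau_k}$ is bounded, and $\Pi^*\varphi_k$ and $B^*\varphi_k$ tend to zero. Lemma 10 gives $\gamma_-\varphi_k\to E^*Q_-^*a=a$. Thus $\beta\varphi_k\to(a,0)$ and $\mathcal R_{z_k}(\varphi_k)\to0$. Now (10) and (5) force $a=0$, a contradiction. ∎

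### Proof of Corollary 3

Multiplying $y,h,u$ by $e^{\omega t}$ replaces $M$ by $M+\omega I$. This shifts $\Sigma$ and the eigenvalues by $\omega$, and replaces $\mathcal E_0$ by $\mathcal E_{-\omega}$. Theorem 2 gives the formula.

If a speed vanishes, then $\Sigma\ne\emptyset$, so condition 1 fails for large $\omega$. Null controllability would imply (a) for every shifted system, and is therefore impossible. ∎

### Proof of Corollary 4

Replace $Q$ by $Q+DF_0$. This preserves conditions 1 and 2.

By Proposition 8, $\bar z-A^*$ has closed range and finite-dimensional kernel for $\sigma\ge0$. It is invertible for large $\sigma$. The second case of the sufficiency proof, applied with $D=0$, excludes eigenvalues with $\sigma\ge0$ and large $|\tau|$. So the spectrum of $A^*$ in $\sigma\ge0$ has a finite-dimensional spectral subspace $\mathcal V$.

By condition 2 and finite-dimensional pole placement, there is $F_1^*:\mathbb C^m\to\mathcal V$ such that $A^*+F_1^*D^*\beta$ is Hurwitz on $\mathcal V$. This operator is the adjoint generator of the closed loop.

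If $\varphi$ is an eigenvector of it with eigenvalue $\bar z$ and $\sigma\ge0$, then $(\bar z-A^*)\varphi\in\mathcal V$. This forces $\varphi\in\mathcal V$, which is impossible. So the closed loop, viewed as a system (1) with $D=0$, satisfies conditions 1–3. By Theorem 2 it is exponentially stable. ∎

## 8. Examples

### Identically zero speeds

Consider a tame system in which each speed is either identically zero or nowhere zero. Let $\Psi(x)$ be the zero-speed block of $M$. Then
$$\Sigma=\bigcup_x\operatorname{spec}\Psi(x).$$
So no finite set of actuators can stabilize the system unless every $\Psi(x)$ is Hurwitz. In particular, the asymptotic stability in [3] cannot be improved to exponential stability.

Now take $r=0$ and $C=0$, with local reflections at each end and with every incoming trace at $x=0$ controlled. An adjoint eigenvector in $\ker D^*\beta$ has all its moving components equal to zero at $x=0$. For $z\notin\Sigma$, the zero-speed components can be eliminated algebraically, and ODE uniqueness gives $\varphi=0$. Cancelling the reflection at $x=0$ makes $(Q_-+D_-F_0)E$ nilpotent.

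The system is therefore stabilizable **if and only if every $\Psi(x)$ is Hurwitz**, and the optimal rate is
$$-\max_x\max\operatorname{Re}\operatorname{spec}\Psi(x).$$
Every smaller rate is attained by cancelling the reflection and adding an integral of the state. This answers the question of [1] for any number of states and variable coefficients.

### Sonic points

Suppose each speed is identically zero or has only simple zeros. Let $Z(x)=\{j:\lambda_j(x)=0\}$. Distinguishing finite and infinite limits of $\xi_k(x_k-x)$ gives
$$\Sigma=\bigcup_x\operatorname{spec}\Psi(x)\ \cup\bigcup_{x,\ \eta\in\mathbb R}\operatorname{spec}\Big(M(x)+(\tfrac12-i\eta)\Lambda'(x)\Big)_{Z(x)} .$$

As an application, take the Saint-Venant equations with friction coefficient $k\ge0$:
$$H_t+(HV)_x=0,\qquad V_t+VV_x+gH_x=S(x)-kV^2/H.$$
Linearize at a positive $C^1$ steady flow that passes from subcritical to supercritical at a single interior point $x_0$, with $V'(x_0)>0$. Control the only incoming trace.

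Put $c=\sqrt{gH}$ and use the Riemann invariants $V\pm2c$. The vanishing speed is $\lambda=V-c$, with invariant $R=V-2c$. At $x_0$ we have $c=V$ and $c'=-V'/2$. The corresponding diagonal entry of $N$ is
$$-\tfrac34R'-\frac{3kg}{2V}+\tfrac12\lambda'=-\tfrac34V'-\frac{3kg}{2V}.$$

An adjoint eigenvector in $\ker D^*\beta$ vanishes at both ends, and hence on both sides of $x_0$. The rank condition is trivial. So the linearized flow is stabilizable, with optimal $L^2$ rate
$$\frac34V'(x_0)+\frac{3kg}{2V(x_0)} .$$

### Tameness cannot be dropped from Theorem 2

Take no control, $r=0$, and
$$\Lambda=\operatorname{diag}(x^2,\ x^2+x^3),\qquad N=\begin{pmatrix}1&-2\\2&-2\end{pmatrix}.$$
There are no incoming traces, so condition 3 is empty. The ratio of the speeds tends to one at $x=0$, so
$$\Sigma=\operatorname{spec}N+i\mathbb R=-\tfrac12+i\mathbb R.$$
Adjoint eigenvectors vanish at $x=1$, and hence identically. All three conditions hold.

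Nevertheless, the system is unstable. Fix $T$. Let $a$ be a nonzero smooth solution of $a_t+\lambda_1a_x+\frac12\lambda_1'a=a$, initially supported so close to $0$ that its support stays compactly inside $(0,1)$ until time $T$. Let $\theta_t+\lambda_1\theta_x=0$ with $\theta(0,x)=x$. Then
$$e^{i\xi\theta}\Big(a,\ \frac{2a}{i\xi(\lambda_2-\lambda_1)\theta_x}\Big)$$
solves the system on $[0,T]$ up to $O(1/\xi)$. Letting $\xi\to\infty$ shows that the semigroup has norm at least $e^T$ at time $T$. For non-tame systems, the uniform inequality of Theorem 1 therefore cannot be replaced by the three tests.
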